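\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\KK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\title{Uniform inference for birth-and-death processes conditioned on survival}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a birth-and-death process with multiple births from one trajectory, observed on $[0,t]$ and conditioned to be alive at time $t$. In the subcritical case, Hautphenne and Horton obtained consistent and asymptotically normal estimators of the birth and death rates when the offspring mean is known and the offspring variance is finite. We remove both assumptions and prove a Berry--Esseen bound of order $t^{-1/2}$ for the studentised estimators. Its constant depends neither on the initial population size nor on any feature of the offspring distribution other than its mean. We also estimate the whole offspring distribution at rate $t^{-1/2}$, uniformly across the subcritical, critical and supercritical regimes, find the minimax rate for the offspring mean, and prove efficiency when the variance is finite. The proofs use Stein's method and an exact identity for the conditioned process.
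\end{abstract}

\section{Introduction}\label{sec:intro}

A population that has been monitored for a long time is necessarily one that has not died out. When the underlying dynamics are subcritical, as for a declining species or a pathogen that spreads poorly, long survival is a rare event, and the record shows too many births and too few deaths per individual. Braunsteins, Hautphenne and Minuesa \cite{BHM22,BHM25} studied this bias for discrete-time branching processes. In their terminology, an estimator $\theta_t$ of a parameter $\theta$ of a population process $Z$ is \emph{$C$-consistent} if
\[
\lim_{t\to\infty}\PP(|\theta_t-\theta|>\eps\mid Z_t>0)=0\qquad\text{for all }\eps>0 .
\]

Hautphenne and Horton \cite{HH} treated subcritical continuous-time processes with birth rate $\lambda$, death rate $\mu$ and offspring distribution $(p_k)_{k\ge2}$ with mean $m$. Writing $b_t$ and $d_t$ for the numbers of births and deaths, and $\tau_t=\int_0^tZ_s\,\dd s$, they proved that
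\begin{equation}\label{HH}
\tilde\lambda_t=\frac{b_t}{\tau_t+(m-1)t},\qquad \tilde\mu_t=\frac{d_t}{\tau_t-t}
\end{equation}
are $C$-consistent and asymptotically normal \cite[Theorems 1 and 2]{HH}, and gave a similar result for a single $p_k$. There $m$ is known, the offspring variance is finite, the parameters and the initial state are fixed, and no error bound is given. For offspring distributions with finite support they also proposed estimators that do not use $m$, whose limit theory they left open \cite[Sections 5 and 6.2]{HH}.

The related results that we know of rely on ergodicity or on higher moments. Lalovic, Georgiou and Kiss \cite{LGK} prove asymptotic normality of likelihood estimators for finite-state birth-and-death chains, under the law of the $Q$-process (the process conditioned never to die out). O\c{c}afrain \cite{Oc} proves a conditional central limit theorem for bounded additive functionals, assuming exponential convergence to quasi-stationarity. Without conditioning, Berry--Esseen bounds are known for $M$-estimators of geometrically ergodic chains under a third-moment condition \cite{HLP}, and for a Lotka--Nagaev type estimator in branching processes with immigration under exponential moments \cite{LL}.

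In this paper we take the finite-support estimators of \cite{HH}, drop the restriction on the support, and assume only that $m<\infty$, which is automatic for a subcritical process. We prove four results. \emph{(i)} The rates and the entire offspring distribution are estimated with error $O(t^{-1/2})$, whether or not the process is subcritical (Theorem~\ref{thm:cons}). \emph{(ii)} In the subcritical case, the studentised estimators are within $Ct^{-1/2}$ of the standard normal law, where $C$ depends on the model only through $(\lambda,\mu,m)$ and not on the initial state (Theorem~\ref{thm:BE}, our main result). \emph{(iii)} The mean $m$ is always estimated $C$-consistently, but the minimax rate under a bound on $\sum_k k(\log k)^\beta p_k$ is $t^{-\min(\beta,1/2)}$ (Theorem~\ref{thm:mean}). \emph{(iv)} When the variance is finite, the estimators of $\lambda$, $m$ and $\mu$ are jointly asymptotically normal and efficient (Theorem~\ref{thm:eff}).

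The proofs in \cite{HH} couple the conditioned process with the $Q$-process and use the ergodicity of the latter. In our setting the $Q$-process need not have a stationary distribution, since this requires $\sum_k k\log k\,p_k<\infty$ \cite{AN}. We therefore work with the conditioned process itself. The key step is an exact identity that describes the effect of inserting one birth, or cancelling one death. It plays the role of the add-one-point formula in Stein's method for Poisson functionals \cite{PSTU}. Inserting a birth of size $k$ adds $k-1$ independent families, which perturb our statistic by an amount whose variance is linear in $k$. This is why a first moment is enough. We also use Geiger's spine decomposition \cite{Geiger} and a smoothing argument in the style of Bolthausen \cite{Bolt}. Spines and Stein's method were combined for a different purpose in \cite{PR}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:cond} gives three descriptions of the conditioned process. Section~\ref{sec:rates} concerns the rates and the offspring distribution, Section~\ref{sec:mean} the offspring mean, and Section~\ref{sec:joint} joint estimation and efficiency. The proofs are in Section~\ref{sec:proofs}. Appendix~\ref{app} derives the spine decomposition and states the standard results that we quote.

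\section{Birth-and-death processes with multiple births}\label{sec:model}

Let $\lambda,\mu>0$, and let $\xi$ have distribution $(p_k)_{k\ge2}$, with mean $m<\infty$ and variance $\sigma^2\le\infty$. Put
\[
\KK:=\{0,2,3,\dots\},\qquad q_0:=\mu,\qquad q_k:=\lambda p_k\quad(k\ge2).
\]
Each individual, independently of the others, is replaced by $k$ individuals at rate $q_k$, $k\in\KK$. The population size is $Z_s$, and $\PP_i$ is its law when $Z_0=i\ge1$. The process does not explode, and $\EE_i[Z_s]=i\ee^{\rho s}$ with $\rho:=\lambda(m-1)-\mu$. We write
\[
F(r):=\PP_1(Z_r=0),\qquad u(r):=1-F(r)\le \ee^{\rho r},\qquad u_\infty:=\lim_{r\to\infty}u(r).
\]
Recall that $F'=\varphi(F)$, where $\varphi(x):=\sum_{k\in\KK}q_k(x^k-x)$, and that $1-u_\infty$ is the smallest zero of $\varphi$ in $[0,1]$; see \cite[Chapter III]{AN}.

Our bounds are uniform over the following classes of $q=(q_k)_{k\in\KK}$. For $0<\delta<1$, let
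\[
\Theta_\delta:=\{q:\ \lambda\ge\delta,\ \mu\ge\delta,\ \mu+\lambda m\le1/\delta\},\qquad
\Theta_\delta^-:=\{q\in\Theta_\delta:\ \rho\le-\delta\}.
\]
Membership depends only on $(\lambda,\mu,m)$, and every subcritical process belongs to some $\Theta_\delta^-$.

Let $N_{k,s}$ be the number of jumps of size $k-1$ in $[0,s]$, let $\tau_s:=\int_0^sZ_v\,\dd v$, and let $X_s:=((N_{k,s})_{k\in\KK},\tau_s)$. For the observation horizon $t$ we abbreviate
\[
N_k:=N_{k,t},\qquad \tau:=\tau_t,\qquad D_k:=\tau+(k-1)t,\qquad M_k:=N_k-q_kD_k .
\]
Sums over $k$ range over $\KK$ unless stated otherwise.

\section{The conditioned process}\label{sec:cond}

Write $\PP_i^t:=\PP_i(\,\cdot\mid Z_t>0)$, with expectation $\EE_i^t$. Under this law $\tau\ge t$. By Doob's $h$-transform, $Z$ is a time-inhomogeneous Markov chain on $[0,t]$ in which $N_{k,\cdot}$ has intensity $q_k\ell_k(s,Z_{s-})$, where
\[
\ell_k(s,z):=z\,\frac{1-F(t-s)^{z+k-1}}{1-F(t-s)^z}.
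\]
The corresponding factor is $z$ for the original process and $z+k-1$ for the $Q$-process. The first lemma compares the three.

\begin{lemma}\label{lem:rates}
For $k\in\KK$, $z\ge1$ and $s<t$, the number $\ell_k(s,z)$ lies between $z$ and $z+k-1$. Moreover, $x_k:=\int_0^t\ell_k(s,Z_s)\,\dd s$ satisfies, for every $r\ge0$,
\begin{equation}\label{clock}
|D_k-x_k|\le|k-1|\min\{t,\ r+D_k\,u(r)\}.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.}
Write $F=F(t-s)$ and $\bar F:=z^{-1}\sum_{j=0}^{z-1}F^j\in[F^{z-1},1]$. Then $\ell_0=z-F^{z-1}/\bar F$, and $\ell_k=z+\sum_{j=z}^{z+k-2}F^j/\bar F$ for $k\ge2$. For $j\ge z-1$ we have $1\ge F^j/\bar F\ge F^j\ge1-ju(t-s)$. This proves the first claim and shows that
\[
|z+k-1-\ell_k|\le|k-1|\min\{1,(z+k-1)u(t-s)\}.
\]
Now integrate over $s$, using $u(t-s)\le u(r)$ for $s\le t-r$. \hfill$\square$

\medskip
The second description is a continuous-time version of Geiger's decomposition along the leftmost surviving line of descent \cite{Geiger}. A proof is given in Appendix~\ref{app:spine}. A \emph{family} is a copy of the process started from one individual.

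\begin{prop}[Spine decomposition]\label{prop:spine}
Take a Poisson process of points $(T,K,J)$ with intensity $q_kF(t-s)^j\,\dd s$ on $\{(s,k,j):0<s<t,\ k\ge2,\ 0\le j<k\}$. Add an independent point $(0,i,J)$, where $\PP(J=j)$ is proportional to $F(t)^j$ for $0\le j<i$. At each point, start $K-1$ independent families at time $T$, of which $J$ are conditioned to be extinct at time $t$ and the others are unconditioned. Then one plus the total size of the families has the law of $(Z_s)_{s\le t}$ under $\PP_i^t$.
\end{prop}

The third description is the identity on which our main theorem rests. It is a finite-horizon form of size-biasing \cite{LPP}. For $k\in\KK$, let $n_k:=|k-1|$ and $\eps_k:={\rm sgn}(k-1)$, and let $e_k$ be the vector that adds one to the $k$th count in $X$. Let $Z^\circ$ be an independent \emph{unconditioned} process started from $n_k$ individuals, with statistics $X^\circ_r=((N^\circ_{j,r})_j,\tau^\circ_r)$. Define
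\[
\kappa_s:=\frac{Z_t}{Z_t+Z^\circ_{t-s}},\qquad A_0(\dd s):=\dd N_{0,s},\qquad A_k(\dd s):=q_k(Z_s+k-1)\,\dd s\quad(k\ge2).
\]

\begin{prop}[Insertion identity]\label{prop:ins}
For $k\in\KK$ and bounded measurable $G$,
\begin{equation}\label{ins}
\EE_i^t[M_kG(X_t)]=\eps_k\,\EE_i^t\int_0^t\big\{\kappa_s\,G(X_t+\eps_ke_k+X^\circ_{t-s})-G(X_t)\big\}\,A_k(\dd s).
\end{equation}
Furthermore, for measurable $w\ge0$,
\begin{equation}\label{kappa}
\EE_i^t\int_0^tw(\tau_s)(1-\kappa_s)\,A_k(\dd s)\le q_kn_k\,\EE_i^t\int_0^tw(\tau_s)\min\{1,(Z_s+k)u(t-s)\}\,\dd s .
\end{equation}
\end{prop}

\section{Estimation of the rates and the offspring distribution}\label{sec:rates}

Lemma~\ref{lem:rates} suggests that $N_k$ is close to $q_kD_k$. We therefore set
\begin{equation}\label{est}
\bar q_{k,t}:=\frac{N_k}{D_k},\qquad
\bar\mu_t:=\bar q_{0,t},\qquad
\bar\lambda_t:=\sum_{k\ge2}\bar q_{k,t},\qquad
\bar p_{k,t}:=\frac{\bar q_{k,t}}{\bar\lambda_t}\quad(k\ge2).
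\end{equation}
The sum has finitely many non-zero terms. We read $0/0$ as $0$, except that $\bar p_{2,t}:=1$ if no birth is observed. Note that $\bar\mu_t$ is the estimator $\tilde\mu_t$ in \eqref{HH}. For finite support, $\bar\lambda_t$ and $\bar p_{k,t}$ are the estimators of \cite[Section 6.2]{HH}. None of them uses $m$ or a tuning parameter.

\begin{theorem}[Uniform $C$-consistency in all regimes]\label{thm:cons}
There is $C=C(\delta)$ such that, for all $q\in\Theta_\delta$, $i\ge1$ and $t\ge1$,
\[
\EE_i^t\Big[1\wedge\Big(|\bar\lambda_t-\lambda|+|\bar\mu_t-\mu|+\sum_{k\ge2}|\bar p_{k,t}-p_k|\Big)\Big]\le\frac C{\sqrt t}.
\]
\end{theorem}

In particular, the correction for survival can be applied without knowing the sign of $\rho$. We now turn to the distribution of the error. For a real sequence $f=(f_k)_{k\in\KK}$, define
\[
\bar V_t(f):=\sum_k\frac{f_k^2N_k}{D_k^2},\qquad
\mathcal T_t(f):=\frac{\sum_kf_k(\bar q_{k,t}-q_k)}{\sqrt{\bar V_t(f)}},
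\]
with $\mathcal T_t(f):=0$ if $\bar V_t(f)=0$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}[Uniform Berry--Esseen bound]\label{thm:BE}
There is $C=C(\delta)$ such that, for all $q\in\Theta_\delta^-$, $i\ge1$, $t\ge1$, and all $f$ with $\sup_k|f_k|\le1$ and $\sum_kf_k^2q_k\ge\delta$,
\[
\sup_{x\in\mathbb R}\big|\PP_i(\mathcal T_t(f)\le x\mid Z_t>0)-\Phi(x)\big|\le\frac C{\sqrt t}.
\]
In particular, the bound holds for
\[
\frac{\bar\lambda_t-\lambda}{\big(\sum_{k\ge2}N_k/D_k^2\big)^{1/2}}
\qquad\text{and}\qquad
\frac{\bar\mu_t-\mu}{\sqrt{N_0}/(\tau_t-t)} .
\]
\end{theorem}

\begin{rem}
The usual Wald intervals for $\lambda$ and $\mu$ thus have coverage error $O(t^{-1/2})$, uniformly over $\Theta^-_\delta$ and over the initial state. To treat $p=\PP(\xi\in I)$ for a set $I$, take $f_0=0$ and $f_k=\one_{\{k\in I\}}-p$ for $k\ge2$. Then $\sum_kf_kq_k=0$, so $\mathcal T_t(f)$ involves no unknown other than $p$ and can be inverted. The theorem applies when $\lambda p(1-p)\ge\delta$. We make no claim of normality at $\rho=0$.
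\end{rem}

To identify the size of the error for a fixed subcritical process, put
\[
\pi^\uparrow:=1+\frac{\lambda\,\EE[\xi(\xi-1)]}{|\rho|}\in(1,\infty].
\]
When $\sigma^2<\infty$, this is the stationary mean of the $Q$-process \cite[Lemma 1]{HH}.

\begin{cor}[Asymptotic normality without a variance]\label{cor:clt}
Fix $q$ with $\rho<0$, $i\ge1$ and a bounded $f$. Under $\PP_i^t$, as $t\to\infty$, we have $\tau_t/t\xrightarrow{p}\pi^\uparrow$ and
\[
\sqrt{\tau_t}\,\sum_kf_k(\bar q_{k,t}-q_k)\xrightarrow{d}\mathcal N\Big(0,\ \sum_k\frac{f_k^2q_k}{1+(k-1)/\pi^\uparrow}\Big).
\]
\end{cor}

If $\sigma^2=\infty$, it follows that $\sqrt{\tau_t}(\bar\lambda_t-\lambda,\bar\mu_t-\mu)$ converges to a pair of independent centred normal variables with variances $\lambda$ and $\mu$. Heavy tails therefore make the errors smaller than order $t^{-1/2}$.

\section{Estimation of the offspring mean}\label{sec:mean}

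We estimate $m$ by $\bar m_t:=\sum_{k\ge2}k\bar p_{k,t}$. Here the tail does matter. Births whose size is exponentially large in $t$ can carry a fixed share of $m$ and still be too rare to be seen, even given survival. For $\beta\ge0$, let
\[
\Theta^-_{\delta,\beta}:=\{q\in\Theta^-_\delta:\ \EE[\xi(\log\xi)^\beta]\le1/\delta\}.
\]

\begin{theorem}[$C$-consistency and minimax rate for $m$]\label{thm:mean}\
\begin{itemize}
\item[(i)] There is $C=C(\delta)$ such that, for all $q\in\Theta_\delta^-$, $i\ge1$ and $t\ge1$,
\[
\EE_i^t\big[1\wedge|\bar m_t-m|\big]\le\frac C{\sqrt t}+C\,\EE\Big[\xi\min\Big\{1,\frac{\log\xi}t\Big\}\Big].
\]
In particular, $\bar m_t$ is $C$-consistent for every subcritical process.
\item[(ii)] Fix $\beta\ge0$, $i\ge1$ and a sufficiently small $\delta$ (depending on $\beta$). As $t\to\infty$,
\[
\inf_{\hat m_t}\ \sup_{q\in\Theta^-_{\delta,\beta}}\EE_i^t\big[1\wedge|\hat m_t-m|\big]\asymp t^{-\min(\beta,1/2)},
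\]
where the infimum is over all estimators based on $(Z_s)_{s\le t}$. The rate is attained by $\bar m_t$.
\item[(iii)] There are offspring distributions, indexed by $t$, with $(\lambda,\mu,m)=(1,3,3)$, along which the estimator $\tilde\lambda_t$ in \eqref{HH} tends to $3/4$ in $\PP_1^t$-probability.
\end{itemize}
\end{theorem}

Part \emph{(iii)} does not conflict with \cite{HH}, where the offspring distribution is fixed. It shows that the uniformity in Section~\ref{sec:rates} is lost if $\bar\lambda_t$ is replaced by $\tilde\lambda_t$, even though $\tilde\lambda_t$ is given the true value of $m$.

\section{Joint estimation of $\lambda$, $m$ and $\mu$, and efficiency}\label{sec:joint}

We finally return to the finite-variance setting of \cite{HH}. For a finitely supported $h=(h_k)_{k\in\KK}$ and large $t$, define the local alternative $q^{h,t}_k:=q_k(1+h_k/\sqrt t)$. An estimator $\hat\theta_t$ of $\theta(q)$ is \emph{regular} at $q$ if $\sqrt t(\hat\theta_t-\theta(q^{h,t}))$, under the conditioned law with parameter $q^{h,t}$, has a limit in distribution that does not depend on $h$.

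\begin{theorem}[Joint normality and efficiency]\label{thm:eff}
Fix $i\ge1$ and $q$ with $\rho<0$ and $\sigma^2<\infty$.
\begin{itemize}
\item[(i)] If $f_k=O(k)$, then under $\PP_i^t$,
\[
\sqrt t\sum_kf_k(\bar q_{k,t}-q_k)\xrightarrow{d}\mathcal N(0,\Sigma(f)),\qquad
\Sigma(f):=\sum_k\frac{f_k^2q_k}{\pi^\uparrow+k-1}.
\]
With $\psi:=1/(\pi^\uparrow+\xi-1)$, the vector $\sqrt t(\bar\lambda_t-\lambda,\bar m_t-m,\bar\mu_t-\mu)$ is asymptotically centred normal with covariance matrix
\[
\begin{pmatrix}
\lambda\EE[\psi]&\EE[(\xi-m)\psi]&0\\
\EE[(\xi-m)\psi]&\lambda^{-1}\EE[(\xi-m)^2\psi]&0\\
0&0&\mu/(\pi^\uparrow-1)
\end{pmatrix}.
\]
\item[(ii)] Let $\theta$ be one of $\lambda,\mu,m,p_k$. Its estimator $\bar\theta_t$ is regular, and the limit law of any regular estimator of $\theta$ is the convolution of that of $\bar\theta_t$ with a probability measure.
\end{itemize}
\end{theorem}

\begin{rem}
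The asymptotic variance of $\tilde\lambda_t$ is $\lambda/(\pi^\uparrow+m-1)$ \cite[Theorem 2]{HH}. The unavoidable cost of not knowing $m$ is therefore the factor $(\pi^\uparrow+m-1)\EE[\psi]\ge1$. In the example of \cite[Section 7]{HH}, where $\lambda=2$, $\mu=5$ and $(p_2,p_3,p_4)=(0.6,0.1,0.3)$, the two variances are $0.2116$ and $0.2135$. This agrees with the close match between the two estimators in the simulations reported there.
\end{rem}

\section{Proofs}\label{sec:proofs}

Throughout, $t\ge1$, and we write $\PP$ and $\EE$ for $\PP_i^t$ and $\EE_i^t$. Laws with a subscript and no superscript remain unconditioned. We drop the index $t$ from the estimators. The constants $c,C>0$ may change from line to line. They depend only on $\delta$, and on $L$ where it appears. We often use that $\sum_k(k+1)q_k\le2/\delta$ on $\Theta_\delta$. We begin with the insertion identity and three lemmas.

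\medskip
\noindent\textbf{Proof of Proposition \ref{prop:ins}} (Insertion identity).
Consider $z+n$ independent families, with $z\ge0$ and $n\ge1$. On survival to time $r$, their shares of the population at time $r$ sum to one. The families are exchangeable and $X_r$ is additive over them. Hence, for bounded $H$,
\begin{equation}\label{exch}
z\,\EE_{z+n}[H(X_r);Z_r>0]=(z+n)\,\EE_z\Big[\frac{Z_r}{Z_r+Z_r^\circ}H(X_r+X_r^\circ);Z_r>0\Big],
\end{equation}
where $Z^\circ$ is independent and starts from $n$.

Let $k\ge2$. The Markov property at the jump times and the compensation formula give
\[
\EE_i[N_kG(X_t);Z_t>0]=\EE_i\int_0^tq_kZ_s\,\EE_{Z_s+k-1}[G(x+e_k+X_{t-s});Z_{t-s}>0]\big|_{x=X_s}\dd s .
\]
Apply \eqref{exch} with $z=Z_s$ and $n=k-1$, and then the Markov property at time $s$. The right-hand side becomes
\[
\EE_i\Big[\int_0^t\kappa_sG(X_t+e_k+X^\circ_{t-s})\,A_k(\dd s);Z_t>0\Big].
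\]
Since $A_k[0,t]=q_kD_k$, this gives \eqref{ins}. For $k=0$, the same steps, with $z=Z_{s-}-1$ and $n=1$ in \eqref{exch}, give
\begin{align*}
&\EE_i\Big[\int_0^t\kappa_sG(X_t-e_0+X^\circ_{t-s})\,\dd N_{0,s};Z_t>0\Big]\\
&\qquad=\EE_i\int_0^t\mu(Z_s-1)\,\EE_{Z_s}[G(x+X_{t-s});Z_{t-s}>0]\big|_{x=X_s}\dd s
=\EE_i[\mu D_0G(X_t);Z_t>0],
\end{align*}
and \eqref{ins} follows because $A_0[0,t]=N_0$.

For \eqref{kappa}, condition under $\PP_i^t$ on the path up to time $s$, with $Z_s=z$. By \eqref{exch} with $H=1$, the conditional mean of $\kappa_s$ is at least $z/(z+n_k)$. Also $1-\kappa_s\le\one_{\{Z^\circ_{t-s}>0\}}$. So the conditional mean of $1-\kappa_s$ is at most $n_k\min\{1/(z+n_k),u(t-s)\}$. This proves \eqref{kappa} for $k\ge2$. For $k=0$, apply this bound at the death times, where $z+1=Z_{s-}$, and note that the death intensity is at most $\mu Z_{s-}$ by Lemma~\ref{lem:rates}. \hfill$\square$

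\medskip
We record two facts about the families in Proposition~\ref{prop:spine}, which hold whether or not they are conditioned.
\begin{itemize}
\item[(F1)] The mean size of a family at age $a$ is at most $\ee^{\rho a}$. Indeed, conditioning on later extinction weights the law of $Z_a$ by a non-increasing function of $Z_a$.
\item[(F2)] For a family started by time $t-1$, the probability that its first event is a death at an age in $[1/2,1]$ is at least $c_1:=\delta\ee^{-1/\delta}/2$. Indeed, this event implies extinction, so conditioning only makes it more likely.
\end{itemize}

\begin{lemma}\label{lem:tau}
Let $q\in\Theta_\delta$.
\begin{itemize}
\item[(i)] There is $c_0=c_0(\delta)\in(0,1)$ such that $\Omega_0:=\{\tau\ge(1+2c_0)t\}$ satisfies $\PP(\Omega_0^c)\le C/t$.
\item[(ii)] If $u_\infty>0$, then $\EE[t/\tau]\le C/(tu_\infty)$.
\item[(iii)] If $q$ and $i$ are fixed and $\rho<0$, then $\tau_t/t\xrightarrow{p}\pi^\uparrow$.
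\item[(iv)] The variable $\cE:=(\sum_kN_k-2\tau/\delta)_+$ satisfies $\PP(\cE>x)\le\ee^{-x}$ for $x\ge0$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.}
In Proposition~\ref{prop:spine}, points with $J=0$ arrive at rate $\lambda$. Select one (unconditioned) family at each such point in $(0,t/2]$.

\emph{(i)} The number of selected families with no event before age $1/2$ is Poisson with mean at least $ct$. Each adds at least $1/2$ to $\tau-t$. Apply Chebyshev's inequality.

\emph{(ii)} The number $Y$ of selected families that never die out is Poisson with mean $\lambda tu_\infty/2$. We have $\tau\ge t(1+Y)/2$ and $\EE[1/(1+Y)]\le1/\EE[Y]$.

\emph{(iii)} Fix $r$, and keep the Poisson points with $T\le t-r$ all of whose families are extinct by age $r$. The factor $F(t-s)^j$ in the intensity cancels against the conditioning of the $j$ families. The total lifetime attached to these points is therefore the value at time $t-r$ of a compound Poisson process whose law does not depend on $t$. Its mean per unit time is $\sum_{k\ge2}kq_k\EE_{k-1}[\tau_\infty;Z_r=0]$, which increases to $\pi^\uparrow-1$ as $r\to\infty$. By the law of large numbers, $\PP(\tau_t/t<y)\to0$ for every $y<\pi^\uparrow$. This suffices if $\pi^\uparrow=\infty$. Otherwise, we combine it with the bound $\EE[\tau_t]\le\pi^\uparrow t+(i-1)/|\rho|$, which follows from (F1).

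\emph{(iv)} By Lemma~\ref{lem:rates}, the total jump intensity is at most $(\mu+\lambda m)Z_{s-}\le Z_{s-}/\delta$. Since $\ee-1<2$, the process $\exp(\sum_kN_{k,s}-2\tau_s/\delta)$ is a supermartingale. Apply Markov's inequality. \hfill$\square$

\medskip
The next lemma controls the final part of the trajectory, where the conditioned process and the $Q$-process differ.

\begin{lemma}\label{lem:end}
For $q\in\Theta^-_\delta$,
\[
\EE\int_0^t\frac{1\wedge(Z_s\ee^{-\delta(t-s)})}{\sqrt{t+\tau_s}}\,\dd s\le\frac C{\sqrt t}.
\]
\end{lemma}

\noindent\textbf{Proof.}
We may assume $t\ge4$. On $[0,t/2]$, the times with $\tau_s>t^3$ contribute at most $t^{-1/2}$, and the others at most $t^3\ee^{-\delta t/2}$. For $s\in[t/2,t]$, put $\zeta:=1\wedge(Z_s/(t+\tau_s))$. Separating the cases $\zeta<1$ and $\zeta=1$, and using $1\wedge x\le\sqrt x$, we see that the integrand is at most $\ee^{-\delta(t-s)/2}\sqrt\zeta+\zeta/\sqrt t$. It is therefore enough to show that $\EE[\zeta]\le C/t$.

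Let $\mathcal S$ be the $\sigma$-field generated by the points in Proposition~\ref{prop:spine}. Including the point at time $0$ in the sums, set
\[
\nu_v:=\sum_{T\le v}(K-1),\qquad H:=\sum_{T\le s}(K-1)\ee^{-\delta(s-T)} .
\]
By (F1), $\EE[Z_s\mid\mathcal S]\le1+H$. By (F2), given $\mathcal S$, the variable $2\tau_s$ stochastically dominates a ${\rm Bin}(\nu_{s-1},c_1)$ variable. The event $\{t+\tau_s<c_1(t+\nu_{s-1})/8\}$ forces $\nu_{s-1}>t$ and $\tau_s<c_1\nu_{s-1}/4$, so it has probability at most $C/t$ by Chebyshev's inequality. Jensen's inequality now gives
\[
\EE[\zeta]\le\frac Ct+C\,\EE\Big[1\wedge\frac H{t+\nu_{s-1}}\Big]\le\frac Ct+C\,\EE\Big[\frac H{t+\nu_s}\Big].
\]
In the second step we used $1\wedge(x/y)\le2x/(x+y)$ and $H\ge\ee^{-1}(\nu_s-\nu_{s-1})$. Define
\[
b(v):=\sum_{k\ge2}q_k\sum_{j<k}F(t-v)^j\ \EE\Big[\frac{k-1}{t+\nu_s+k-1}\Big],\qquad0<v\le s .
\]
By the Mecke formula (B) of Appendix~\ref{app:tools}, $\int_0^sb(v)\,\dd v\le\EE[\nu_s/(t+\nu_s)]\le1$. Since $b$ is non-increasing, $b(v)\le1/v$. The points with $T\le s/2$ contribute at most $\ee^{-\delta s/2}$ to $H/(t+\nu_s)$. Applying (B) to the remaining points, we get
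\[
\EE\Big[\frac H{t+\nu_s}\Big]\le\ee^{-\delta s/2}+\int_{s/2}^s\ee^{-\delta(s-v)}b(v)\,\dd v\le\ee^{-\delta s/2}+\frac2{\delta s}\le\frac Ct ,
\]
as required. \hfill$\square$

\medskip
Continue each counting process $N_{k,\cdot}$ after time $t$ by an independent Poisson process of rate $q_k$. By the time-change theorem (A) of Appendix~\ref{app:tools}, there are independent Poisson processes $\Pi_k$ of rates $q_k$ such that
\begin{equation}\label{tc}
N_k=\Pi_k(x_k),\qquad k\in\KK .
\end{equation}
By construction, the processes $\Pi_k(x_k+\cdot)-\Pi_k(x_k)$ are independent of $(Z_s)_{s\le t}$.

\begin{lemma}\label{lem:L1}
For $k\ge2$, let $\gamma_k:=\EE[(D_k-x_k)/D_k]\in[0,1]$. If $f_k=O(k)$, then
\begin{equation}\label{L1}
\EE\Big|\sum_{k\ge2}f_k(\bar q_k-q_k)\Big|\le2\Big(\sum_{k\ge2}\frac{f_k^2q_k}{kt}\Big)^{1/2}+\sum_{k\ge2}|f_k|q_k\gamma_k .
\end{equation}
If $q\in\Theta_\delta^-$, then $\gamma_k\le C\log(kt)/t$.
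\end{lemma}

\noindent\textbf{Proof.}
By Fatou's lemma we may take $f$ finitely supported. Given the trajectory, $\Pi_k(D_k)-N_k$ is Poisson with mean $q_k(D_k-x_k)$. Replacing $N_k$ by $\Pi_k(D_k)$ therefore costs at most the last sum in \eqref{L1}. Each $\Pi_k(x)/x$ is a reverse martingale in $x$, so by independence
\[
y\mapsto\sum_{k\ge2}f_k\Big(\frac{\Pi_k(y+(k-1)t)}{y+(k-1)t}-q_k\Big),\qquad y\ge t,
\]
is a reverse martingale. By Doob's inequality, the $L^2$ norm of the supremum of its absolute value is at most the first term on the right of \eqref{L1}. This bounds its value at $y=\tau$, whatever the dependence between $\tau$ and the $\Pi_k$.

For the last claim, take $r=\delta^{-1}\log D_k$ in \eqref{clock}. This gives $D_k-x_k\le\delta^{-1}k(1+\log D_k)$. Now use $D_k\ge kt$ and the fact that $(1+\log y)/y$ decreases on $[1,\infty)$. \hfill$\square$

\subsection{Normal approximation of weighted sums}\label{sec:stein}

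In this subsection $q\in\Theta^-_\delta$. For $n\in\{0,1,2\}$, let $\cA_n(L)$ be the set of families $a=(a_k)_{k\in\KK}$ of $C^n$ functions on $[t,\infty)$ such that
\[
y^j|a_k^{(j)}(y)|\le\frac{L\sqrt y}{y+kt},\qquad0\le j\le n .
\]
We study $W=W(a):=\sum_ka_k(\tau)M_k$. Put
\[
\Gamma:=1+\frac{\cE}{\tau},\qquad S:=\sum_ka_k(\tau)^2A_k[0,t],\qquad W_v:=\tau\sum_ka_k'(\tau+v)M_k\quad(v\ge0).
\]
Lemma~\ref{lem:tau}\emph{(iv)} gives $\EE[\Gamma^2]\le C$ and, for $a\in\cA_0(L)$,
\begin{equation}\label{crude}
A_k[0,t]\le Cq_k\Gamma(\tau+kt),\qquad S\le C\Gamma,\qquad\sum_k|a_k(\tau)M_k|\le C\Gamma\sqrt\tau .
\end{equation}
The weights $y\mapsto ya_k'(y+v)$ that define $W_v$ belong to $\cA_0(L)$ if $a\in\cA_1(L)$, and to $\cA_1(2L)$ if $a\in\cA_2(L)$.

For each $k$, let $\EE^\circ$ denote expectation over the process $Z^\circ$ of Proposition~\ref{prop:ins} alone. The processes $M^\circ_{j,r}:=N^\circ_{j,r}-q_j\tau_r^\circ$ are orthogonal martingales in $r$, with
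\begin{equation}\label{circ}
\EE^\circ[(M^\circ_{j,r})^2]=q_j\EE^\circ[\tau_r^\circ],\qquad\EE^\circ[\tau^\circ_\infty]\le n_k/\delta .
\end{equation}
Thus $\Delta_{k,r}:=\eps_ka_k(\tau)+\sum_ja_j(\tau)M^\circ_{j,r}$ satisfies
\begin{equation}\label{Delta}
\EE^\circ[\Delta_{k,r}]=\eps_ka_k(\tau),\qquad\EE^\circ[\Delta_{k,r}^2]\le Cn_k/\tau .
\end{equation}

\begin{lemma}\label{lem:stein}
Let $a\in\cA_1(L)$, and let $g\in C^1(\mathbb R)$ satisfy $|g|\le1$ and $|g'|\le1$. Write $R_g(w,z):=g(w+z)-g(w)-zg'(w)$. Then
\begin{align*}
\big|\EE[Wg(W)-Sg'(W)]\big|\le{}&\frac C{\sqrt t}+C\sup_{v\ge0}\EE\Big[\frac{\Gamma|W_v|}{\sqrt\tau}\Big]\\
&+C\sum_kq_k\,\EE\Big[\Gamma\sqrt\tau\,\sup_r\EE^\circ|R_g(W,\Delta_{k,r})|\Big].
\end{align*}
\end{lemma}

\noindent\textbf{Proof.}
Apply \eqref{ins} with $G(X_t)=a_k(\tau)g(W)$ and sum over $k$, which is justified by \eqref{crude}. The left-hand side is $\EE[Wg(W)]$. With $r=t-s$, the insertion changes $\tau$ to $\tau^+:=\tau+\tau_r^\circ$, and changes $W$ to $W^+:=W+\Delta_{k,r}+\mathcal R$, where
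\[
\mathcal R:=\int_0^{\tau_r^\circ}\sum_ja_j'(\tau+v)\big(M_j+\eps_k\one_{\{j=k\}}+M^\circ_{j,r}\big)\,\dd v .
\]
The integrand in \eqref{ins} is $I_0+I_1+I_2+I_3$, where
\begin{align*}
I_0&:=a_k(\tau)\{g(W+\Delta_{k,r})-g(W)\},&I_1&:=(\kappa_s-1)\,a_k(\tau^+)g(W^+),\\
I_2&:=\{a_k(\tau^+)-a_k(\tau)\}g(W^+),&I_3&:=a_k(\tau)\{g(W^+)-g(W+\Delta_{k,r})\}.
\end{align*}
By \eqref{Delta}, $\eps_k\EE^\circ[I_0]=a_k(\tau)^2g'(W)+\eps_ka_k(\tau)\EE^\circ[R_g(W,\Delta_{k,r})]$. By \eqref{crude},
\begin{equation}\label{mass}
|a_k(\tau)|\,A_k[0,t]\le Cq_k\Gamma\sqrt\tau .
\end{equation}
So the terms $I_0$ produce $\EE[Sg'(W)]$, up to an error bounded by the last term in the statement.

For $I_1$, we have $|a_k(\tau^+)|\le L(\tau+kt)^{-1/2}\le2Lw(\tau_s)$ with $w(y):=(y+(k+1)t)^{-1/2}$. Also,
\[
\min\{1,(Z_s+k)u(r)\}\le1\wedge(Z_s\ee^{-\delta r})+\sqrt k\,\ee^{-\delta r/2}.
\]
By \eqref{kappa} and Lemma~\ref{lem:end}, $I_1$ contributes at most $Cq_kn_k/\sqrt t$.

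Next, $|I_2|\le L\tau^\circ_\infty/(\sqrt\tau(\tau+kt))$. By \eqref{crude} and \eqref{circ}, $I_2$ also contributes at most $Cq_kn_k/\sqrt t$.

Finally, $|I_3|\le|a_k(\tau)||\mathcal R|$. The Cauchy--Schwarz inequality and \eqref{circ} give
\[
\EE^\circ\int_0^{\tau^\circ_r}\Big|\sum_ja_j'(\tau+v)M^\circ_{j,r}\Big|\,\dd v
\le\Big(\frac{n_k}\delta\Big)^{1/2}\Big(\int_0^\infty\frac{Cn_k\,\dd v}{(\tau+v)^3}\Big)^{1/2}\le\frac{Cn_k}\tau .
\]
The term $\eps_k\one_{\{j=k\}}$ adds at most $L\tau^\circ_\infty\tau^{-3/2}$ to $|\mathcal R|$. Hence, uniformly in $r$,
\[
\EE^\circ|\mathcal R|\le\frac{Cn_k}\tau+\frac1\tau\int_0^\infty\PP(\tau^\circ_\infty>v)\,|W_v|\,\dd v .
\]
By \eqref{mass} and \eqref{circ}, $I_3$ contributes at most $Cq_kn_k(t^{-1/2}+\sup_v\EE[\Gamma|W_v|/\sqrt\tau])$. Since $\sum_kq_kn_k\le C$, the lemma follows. \hfill$\square$

\begin{lemma}\label{lem:first}
If $a\in\cA_1(L)$, then $\EE[\Gamma|W(a)|]\le C$.
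\end{lemma}

\noindent\textbf{Proof.}
Take $g(w)=w/\sqrt{1+w^2}$, for which $|w|\le1+wg(w)$ and $|R_g(w,z)|\le z^2$. By \eqref{crude}, $S\le C\Gamma$ and $|W_v|\le C\Gamma\sqrt\tau$. Lemma~\ref{lem:stein} and \eqref{Delta} then give $\EE|W|\le C$. By \eqref{crude} again, $(\Gamma-1)|W|\le C\cE\Gamma$, which has bounded expectation. \hfill$\square$

\medskip
Given $f$ with $\sup_k|f_k|\le1$, define a seminorm on summable sequences $z=(z_k)_{k\in\KK}$ by
\[
\|z\|_f^2:=\sum_{l=1}^2\sum_{n\in\KK}\Big(\sum_{k\ge n}f_k^{\,l}z_k\Big)^2\in[0,\infty].
\]

\begin{prop}\label{prop:normal}
Let $a\in\cA_2(L)$, and suppose that, for some such $f$,
\begin{align}
\sqrt y\,\Big|\sum_ka_k(y)z_k\Big|&\le L\|z\|_f&&\text{for all $y\ge t$ and all summable $z$},\label{BV}\\
\sum_kq_ka_k(y)^2(y+(k-1)t)&=1&&\text{for all }y\ge(1+2c_0)t.\label{norm}
\end{align}
Then $d_K:=\sup_x|\PP(W(a)\le x)-\Phi(x)|\le C/\sqrt t$.
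\end{prop}

\noindent\textbf{Proof.}
\emph{Step 1. Smoothing.} Fix $x$ and a number $B\ge1$, to be chosen later. The constants below do not depend on $B$. Let $h$ be the average of $\one_{(-\infty,y]}$ over $y\in[x,x+B/\sqrt t]$, and let $g$ be the corresponding average of the Stein solutions in (C) of Appendix~\ref{app:tools}. Then $|g|\le1$, $|g'|\le1$, and $g'(w)=wg(w)+h(w)-\int h\,\dd\Phi$. In particular $g\in C^1$, and
\begin{equation}\label{Rg}
|R_g(w,z)|\le(1+|w|)z^2+|z|\min\Big\{1,\frac{|z|\sqrt t}B\Big\}\one_{\{|w-x|\le|z|+B/\sqrt t\}} .
\end{equation}

\emph{Step 2. The terms $S$ and $W_v$.} We have $S=\sum_kq_ka_k(\tau)^2D_k+a_0(\tau)^2M_0$. The sum is bounded by $C$, and it equals $1$ on $\Omega_0$ by \eqref{norm}. Lemma~\ref{lem:first} applies to $M_0/\sqrt\tau$ and to each $W_v$. Together with Lemma~\ref{lem:tau}\emph{(i)}, this gives
\[
\EE|S-1|\le\frac C{\sqrt t},\qquad\sup_v\EE\Big[\frac{\Gamma|W_v|}{\sqrt\tau}\Big]\le\frac C{\sqrt t}.
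\]

\emph{Step 3. The remainder.} Fix $k$ and put $\eta:=L+L\sup_r\|(M^\circ_{j,r})_j\|_f$. This variable is independent of the observed trajectory, and $|\Delta_{k,r}|\le\eta/\sqrt\tau$ by \eqref{BV}. Applying Doob's inequality to each term of the seminorm, and using \eqref{circ}, we get
\[
\EE[\eta^2]\le C+Cn_k\sum_{n\in\KK}\sum_{j\ge n}q_j\le C+Cn_k\sum_j(j+1)q_j\le Cn_k .
\]
Since $\tau\ge t$, \eqref{Rg} gives, for every $r$,
\[
\sqrt\tau\,|R_g(W,\Delta_{k,r})|\le\frac{(1+|W|)\eta^2}{\sqrt t}+\eta\min\{1,\eta/B\}\,\one_{\{|W-x|\le(B+\eta)/\sqrt t\}} .
\]
Multiply by $\Gamma$ and take expectations. By Lemma~\ref{lem:first}, the first term gives at most $Cn_k/\sqrt t$. For the second, use $\Gamma\le1+\cE/t$, the independence of $\eta$, and $\PP(|W-x|\le y)\le y+2d_K$. This gives at most
\[
\frac{\EE[\eta]\,\EE[\cE]}t+\EE\Big[\eta\min\{1,\eta/B\}\Big(\frac{B+\eta}{\sqrt t}+2d_K\Big)\Big]\le Cn_k\Big(\frac1{\sqrt t}+\frac{d_K}B\Big).
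\]

\emph{Step 4. Conclusion.} By Lemma~\ref{lem:stein} and Steps 2 and 3,
\[
\Big|\EE[h(W)]-\int h\,\dd\Phi\Big|=\big|\EE[g'(W)-Wg(W)]\big|\le C_*\Big(\frac1{\sqrt t}+\frac{d_K}B\Big),
\]
where $C_*\ge1$ does not depend on $x$ or $B$. Bounding the indicator of a half-line above and below by functions of the form $h$, we obtain $d_K\le(B+C_*)/\sqrt t+C_*d_K/B$. Take $B=2C_*$. \hfill$\square$

\subsection{Proofs of the results in Section \ref{sec:rates}}

\noindent\textbf{Proof of Theorem \ref{thm:cons}} (Uniform $C$-consistency).
Let $F_\infty:=1-u_\infty$, so that $\varphi(F_\infty)=0$ and $\varphi'(F_\infty)\le0$. We have $F(1)\ge c_1$ and $m\le\delta^{-2}$. By Jensen's inequality, $\varphi''(x)\ge2\lambda x^{m-2}\ge c$ on $[F(1),1)$. Hence $F'(r)\ge c(F_\infty-F(r))^2$ for $r\ge1$, which integrates to
\[
u(r)\le u_\infty+C/r .
\]
Take $r=\sqrt t$ in \eqref{clock}. We have $D_k\ge\tau$ for $k\ge2$, and $D_0\ge c\tau$ on $\Omega_0$. In both cases,
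\[
\frac{|D_k-x_k|}{D_k}\le Cn_kY,\qquad Y:=\min\{t/\tau,\ t^{-1/2}+u_\infty\}.
\]
Now $\EE[Y]\le C/\sqrt t$. This is clear if $u_\infty\le t^{-1/2}$, and otherwise it follows from Lemma~\ref{lem:tau}\emph{(ii)}. Thus $\gamma_k\le Ck/\sqrt t$. Applying \eqref{L1} to one coordinate at a time, we get
\begin{equation}\label{ell1}
\sum_{k\ge2}\EE|\bar q_k-q_k|\le\frac2{\sqrt t}\sum_{k\ge2}\frac{\sqrt{kq_k}}k+\frac C{\sqrt t}\sum_{k\ge2}kq_k\le\frac C{\sqrt t},
\end{equation}
by the Cauchy--Schwarz inequality. This controls $\bar\lambda$. It also controls $\sum_{k\ge2}|\bar p_k-p_k|$, which is at most $2\lambda^{-1}\sum_{k\ge2}|\bar q_k-q_k|$.

On $\Omega_0$ we have $2c_0t\le D_0\le x_0\le\tau\le CD_0$, so \eqref{tc} gives
\[
|\bar\mu-\mu|\le C\sup_{x\ge2c_0t}\Big|\frac{\Pi_0(x)}x-\mu\Big|+CY .
\]
The supremum has mean at most $C/\sqrt t$, by Doob's inequality for reverse martingales. Lemma~\ref{lem:tau}\emph{(i)} completes the proof. \hfill$\square$

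\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:BE}} (Uniform Berry--Esseen bound).
We may assume that $t$ exceeds a constant depending on $\delta$.

\emph{Step 1. A class of weights.} For $y\ge(1+c_0)t$, let $\omega_k(y):=y/(y+(k-1)t)$. This is decreasing in $k$, and
\begin{equation}\label{omega}
\frac1{k+1}\le\omega_k(y)\le\frac{Cy}{y+kt},\qquad y\,\omega_k'=\omega_k(1-\omega_k).
\end{equation}
Call a $C^2$ function $\alpha$ on $[(1+c_0)t,\infty)$ \emph{tame} if $y^j|\alpha^{(j)}(y)|\le C$ for $j=0,1,2$. Sums and products of tame functions are tame, as are fixed powers of tame functions bounded below by $c$. By \eqref{omega}, the $\omega_k$ are tame uniformly in $k$. Given tame $\alpha_1,\alpha_2$, put
\begin{gather*}
b_k(y):=y^{-1/2}\big(\alpha_1f_k\omega_k+\alpha_2f_k^2\omega_k^2\big),\\
\varsigma(y)^2:=\sum_kq_kb_k(y)^2(y+(k-1)t)=\sum_kq_k\omega_k\big(\alpha_1f_k+\alpha_2f_k^2\omega_k\big)^2 .
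\end{gather*}
Then $\varsigma^2$ is tame. Suppose that $\varsigma\ge c$. Fix a smooth function $\chi$ equal to $0$ on $(-\infty,1+c_0]$ and to $1$ on $[1+2c_0,\infty)$, and let $a_k(y):=\chi(y/t)b_k(y)/\varsigma(y)$, extended by zero. By \eqref{omega}, $a\in\cA_2(C)$, and \eqref{norm} holds by construction. Since $\omega_k$ decreases in $k$, summation by parts gives
\[
\Big|\sum_k\omega_k^{\,l}f_k^{\,l}z_k\Big|\le2\omega_0^{\,l}\sup_n\Big|\sum_{k\ge n}f_k^{\,l}z_k\Big|\le C\|z\|_f,\qquad l=1,2,
\]
which proves \eqref{BV}. Proposition~\ref{prop:normal} and Lemma~\ref{lem:tau}\emph{(i)} yield
\begin{equation}\label{star}
\sup_z\Big|\PP\Big(\Omega_0\cap\Big\{\sum_kb_k(\tau)M_k\le z\,\varsigma(\tau)\Big\}\Big)-\Phi(z)\Big|\le\frac C{\sqrt t}.
\end{equation}

\emph{Step 2. The estimated variance.} Let $k_0:=\lceil2/\delta^2\rceil$. Since $\sum_{k>k_0}q_k\le\delta/2$, some $k_1\le k_0$ satisfies $f_{k_1}^2q_{k_1}\ge c$. So the tame function $V(y):=\sum_kf_k^2q_k\omega_k(y)$ is bounded below by $c$. On $\Omega_0$, with all functions evaluated at $\tau$, define
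\[
U_1:=\frac1{\sqrt{\tau V}}\sum_kf_k\omega_kM_k,\qquad U_2:=\frac1{V\sqrt\tau}\sum_kf_k^2\omega_k^2M_k .
\]
Substituting $N_k=M_k+q_kD_k$ and $D_k=\tau/\omega_k$, we find
\begin{equation}\label{stud}
\tau\bar V_t(f)=V\Big(1+\frac{U_2}{\sqrt\tau}\Big),\qquad
\mathcal T_t(f)=\frac{U_1}{\sqrt{1+U_2/\sqrt\tau}}\quad\text{if }\bar V_t(f)>0 .
\end{equation}
The variable $U_2$ corresponds to $(\alpha_1,\alpha_2)=(0,1/V)$. For this choice $c\le\varsigma\le C$, where the lower bound comes from the term $k=k_1$. By \eqref{star}, the event $\Omega_1:=\Omega_0\cap\{|U_2|\le t^{1/4}\}$ satisfies $\PP(\Omega_1^c)\le C/\sqrt t$.

\emph{Step 3. Linearisation.} Let $|x|\le t^{1/4}$. On $\Omega_1$,
\[
\Big|\sqrt{1+U_2/\sqrt\tau}-1-\frac{U_2}{2\sqrt\tau}\Big|\le\frac{U_2^2}\tau\le\frac1{\sqrt t}.
\]
So, on $\Omega_1$, the event $\{\mathcal T_t(f)\le x\}$ lies between the two events $\{U\le x\mp|x|/\sqrt t\}$, where $U:=U_1-xU_2/(2\sqrt\tau)$. The variable $U$ corresponds to the tame functions $\alpha_1=V^{-1/2}$ and $\alpha_2=-x/(2V\sqrt y)$, for which $|\varsigma-1|\le C|x|/\sqrt t\le1/2$. Hence, on $\Omega_1$, the event $\{\mathcal T_t(f)\le x\}$ lies between the events
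\[
\{U\le(x\mp\vartheta)\,\varsigma(\tau)\},\qquad\vartheta:=C|x|(1+|x|)/\sqrt t\le|x|/2 .
\]
Since $|\Phi(x\pm\vartheta)-\Phi(x)|\le\vartheta\,\ee^{-x^2/8}\le C/\sqrt t$, the bound for $|x|\le t^{1/4}$ follows from \eqref{star}. For larger $|x|$ it follows by monotonicity, because $\Phi(-t^{1/4})\le C/\sqrt t$. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Corollary \ref{cor:clt}.}
The first claim is Lemma~\ref{lem:tau}\emph{(iii)}. The second is trivial if $\sum_kf_k^2q_k=0$. Otherwise, rescale $f$ and choose $\delta$ so that Theorem~\ref{thm:BE} applies. By \eqref{stud}, the bound on $\PP(\Omega_1^c)$, and dominated convergence in the sum defining $V$, the variable $\tau\bar V_t(f)$ converges in probability to the stated variance. Apply Slutsky's theorem. \hfill$\square$

\subsection{Proofs of the results in Sections \ref{sec:mean} and \ref{sec:joint}}

\noindent\textbf{Proof of Theorem \ref{thm:eff}} (Joint normality and efficiency).
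\emph{(i)} For finitely supported $f$, this follows from Corollary~\ref{cor:clt}. In general we may assume $|f_k|\le k$ for $k\ge2$. For $n\ge2$, Lemma~\ref{lem:L1} gives
\[
\sqrt t\;\EE\Big|\sum_{k>n}f_k(\bar q_k-q_k)\Big|\le2\Big(\sum_{k>n}kq_k\Big)^{1/2}+\frac C{\sqrt t}\sum_{k\ge2}kq_k\log(kt).
\]
The right-hand side vanishes as $t\to\infty$ and then $n\to\infty$, which proves the first claim. When $\bar\lambda>0$,
\begin{equation}\label{mlin}
\bar m-m=\frac1{\bar\lambda}\sum_{j\ge2}(j-m)(\bar q_j-q_j),\qquad
\bar p_k-p_k=\frac1{\bar\lambda}\sum_{j\ge2}(\one_{\{j=k\}}-p_k)(\bar q_j-q_j).
\end{equation}
So, for each $\theta$ in part \emph{(ii)},
\begin{equation}\label{lin}
\sqrt t(\bar\theta-\theta)=\sqrt t\sum_jf_j(\bar q_j-q_j)+o_p(1),\qquad f_j:=\partial\theta/\partial q_j .
\end{equation}
The joint limit follows from the Cram\'er--Wold device.

\emph{(ii)} Put $\Psi_t(q):=\ee^{-\rho t}\PP_i(Z_t>0)$. Passing from $q$ to $q^{h,t}$ increases $\rho$ by $t^{-1/2}\sum_k(k-1)q_kh_k$. The log-likelihood ratio of the two conditioned laws is therefore
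\[
\Lambda_t=\sum_k\Big\{N_k\log\Big(1+\frac{h_k}{\sqrt t}\Big)-\frac{q_kh_kD_k}{\sqrt t}\Big\}+\log\frac{\Psi_t(q)}{\Psi_t(q^{h,t})}.
\]
From $F'=\varphi(F)$ we obtain
\[
\log\big(\ee^{-\rho t}u(t)\big)=-\int_0^t\sum_{k\ge2}q_k\,\frac{(1-u(r))^k-1+ku(r)}{u(r)}\,\dd r .
\]
The integrand lies between $0$ and $\ee^{\rho r}\sum_kk^2q_k$, and it depends continuously on the finitely many perturbed rates. By dominated convergence, the integral has the same finite limit for $q$ and for $q^{h,t}$. In both cases $\PP_i(Z_t>0)/u(t)\to i$. So the last term of $\Lambda_t$ tends to zero. Since $D_k/t\xrightarrow{p}\pi^\uparrow+k-1$, a Taylor expansion and part \emph{(i)} give
\begin{equation}\label{LAN}
\Lambda_t=\sqrt t\sum_kh_k(\pi^\uparrow+k-1)(\bar q_k-q_k)-\tfrac12\|h\|^2+o_p(1),
\end{equation}
where $\|h\|^2:=\sum_kh_k^2q_k(\pi^\uparrow+k-1)$. The first term is linear in $h$ and converges to $\mathcal N(0,\|h\|^2)$. The conditioned model is thus locally asymptotically normal.

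With $f$ as in \eqref{lin}, $\sqrt t(\theta(q^{h,t})-\theta(q))\to\sum_kf_kq_kh_k$. By part \emph{(i)}, this is also the limiting covariance of \eqref{lin} and \eqref{LAN}, so $\bar\theta$ is regular by Le Cam's third lemma. The functional $h\mapsto\sum_kf_kq_kh_k$ has squared norm $\Sigma(f)$, and the convolution theorem (D) of Appendix~\ref{app:tools} completes the proof. \hfill$\square$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:mean}} (Minimax rate for $m$).
\emph{(i)} By \eqref{ell1}, $\EE|\bar\lambda-\lambda|\le C/\sqrt t$, and so $\PP(\bar\lambda<\lambda/2)\le C/\sqrt t$. In view of \eqref{mlin}, it remains to bound $\EE|\sum_{k\ge2}k(\bar q_k-q_k)|$. Apply Lemma~\ref{lem:L1} with $f_k=k$, noting that $\gamma_k\le Ct^{-1/2}+C\min\{1,t^{-1}\log k\}$. The resulting bound tends to zero by dominated convergence.

\emph{(ii)} The upper bound follows from \emph{(i)} and $1\wedge x\le x^{\min(\beta,1/2)}$. For the lower bound we use Le Cam's two-point argument. If two parameters have means $m,m'$ and conditioned laws at total variation distance $d$, then by the triangle inequality the two risks of any estimator sum to at least $(1\wedge|m-m'|)(1-d)$.

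First take $\lambda=1$, $\mu=3$, $p_2=p_3=1/2$, and compare $q$ with $q^{h,t}$ for $h=\one_{\{3\}}$. The means differ by order $t^{-1/2}$, and $d$ stays bounded away from $1$ by \eqref{LAN}. This gives a lower bound of order $t^{-1/2}$.

Next let $q^*$ have $\lambda=1$, $\mu=3$ and $p_2=1$. Let $q^{**}$ have the same $\lambda$ and $\mu$, with
\[
k_t:=\lceil\ee^{5t}\rceil,\qquad p_{k_t}=\frac{t^{-\beta}}{k_t-2},\qquad p_2=1-p_{k_t}.
\]
Then $q^{**}$ has $m=2+t^{-\beta}$, $\rho\le-1$ and $\EE[\xi(\log\xi)^\beta]\le2+2\cdot6^\beta$. All four parameters therefore lie in $\Theta^-_{\delta,\beta}$ for small $\delta$ and large $t$. Couple the unconditioned processes for $q^*$ and $q^{**}$ so that they agree until the first birth of size $k_t$. The expected total number of births under $q^*$ is $i/2$, so they differ with probability at most $ip_{k_t}/2$. Each survives to time $t$ with probability at least $\ee^{-4t}$. The conditioned laws are thus at distance $d\le ip_{k_t}\ee^{4t}\to0$. This gives a lower bound of order $t^{-\beta}$.

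\emph{(iii)} Take $q^{**}$ with $\beta=0$, so that $m=3$. Under $q^*$ we have $\pi^\uparrow=2$, so Corollary~\ref{cor:clt} gives $\tau_t/t\xrightarrow{p}2$ and $b_t/t\xrightarrow{p}3$. Since $d\to0$, the same holds under $q^{**}$. Hence $\tilde\lambda_t=b_t/(\tau_t+2t)\xrightarrow{p}3/4$. \hfill$\square$

\appendix
\section{Appendix}\label{app}

\subsection{The spine decomposition}\label{app:spine}

We prove Proposition~\ref{prop:spine} by computing Laplace functionals. Fix a continuous $w\ge0$ on $[0,t]$. Let $\phi_s:=\EE_1[\exp(-\int_s^tw(v)Z_{v-s}\,\dd v)]$, and let $\phi^0_s$ be the same expectation restricted to $\{Z_{t-s}=0\}$. By conditioning on the first event, both functions solve
\[
-y'(s)=\varphi(y(s))-w(s)y(s),
\]
with $\phi_t=1$ and $\phi^0_t=0$. Put $P_k(x,y):=\sum_{j<k}x^jy^{k-1-j}$, so that $y^k-x^k=(y-x)P_k(x,y)$. Then $\phi-\phi^0$ solves a linear equation, and
\begin{align*}
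\EE_i\big[\ee^{-\int_0^twZ};Z_t>0\big]&=\phi_0^i-(\phi^0_0)^i\\
&=P_i(\phi^0_0,\phi_0)\exp\int_0^t\Big\{\sum_{k\ge2}q_kP_k(\phi_s^0,\phi_s)-\lambda-\mu-w(s)\Big\}\dd s .
\end{align*}
Write $\phi^0_s=F(t-s)\phi^*_s$, so that $\phi^*_s$ is the Laplace functional of a family started at time $s$ and conditioned to be extinct at time $t$. Dividing by the case $w=0$ gives
\begin{align*}
\EE_i^t\big[\ee^{-\int_0^twZ}\big]={}&\ee^{-\int_0^tw}\ \frac{\sum_{j<i}F(t)^j(\phi_0^*)^j\phi_0^{\,i-1-j}}{\sum_{j<i}F(t)^j}\\
&\times\exp\int_0^t\sum_{k\ge2}\sum_{j<k}q_kF(t-s)^j\big\{(\phi_s^*)^j\phi_s^{\,k-1-j}-1\big\}\,\dd s .
\end{align*}
The three factors are the Laplace functionals of the constant $1$, of the families at time $0$, and of the families at the Poisson points. Such functionals determine the law of a right-continuous path with no jump at time $t$. \hfill$\square$

\subsection{Standard results}\label{app:tools}

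\begin{itemize}
\item[(A)] \emph{Meyer's time-change theorem} \cite{BN}. Consider counting processes with no common jumps, whose compensators are continuous and tend to infinity. When each is run on the clock given by its own compensator, they become independent unit-rate Poisson processes. (Indices with $q_k=0$ are ignored.)
\item[(B)] \emph{The Mecke formula} \cite[Theorem 4.1]{LP}. For a Poisson process $\Xi$ with intensity $\nu$ and measurable $H\ge0$, we have $\EE\sum_{x\in\Xi}H(x,\Xi)=\int\EE[H(x,\Xi+\delta_x)]\,\nu(\dd x)$.
\item[(C)] \emph{Stein's equation} \cite[Lemma 2.3]{CGS}. For each $y$, the bounded solution of $g'(w)-wg(w)=\one_{\{w\le y\}}-\Phi(y)$ satisfies $0<g\le\sqrt{2\pi}/4$ and $|g'|\le1$.
\item[(D)] \emph{The convolution theorem} \cite[Theorem 3.11.2]{vdVW}. Suppose that a sequence of experiments, indexed by $h$ in a linear subspace of a Hilbert space, is locally asymptotically normal with variance $\|h\|^2$. Suppose that the rescaled increments of a real parameter converge to a continuous linear functional of $h$ with norm $s$. Then the limit law of any regular estimator is the convolution of $\mathcal N(0,s^2)$ with a probability measure.
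\end{itemize}

\end{document}
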